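\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Car}{\mathcal C}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\Wb}{\overline W}

\begin{document}

\title{On Goss's Riemann Hypothesis over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goss's Riemann hypothesis predicts that, at each $p$-adic exponent, the large zeros of a characteristic $p$ valued $L$-series are simple and have distinct absolute values. We prove it, at every exponent and without assuming ordinarity, for the zeta function of a curve over $\FF_p$ with a rational point $\infty$, unless a non-zero exact regular differential vanishes at $\infty$ to order greater than $p^2+p$. We also prove it at every exponent for the finite order characters of conductor $\ff$ with $2g-2+\deg\ff\leq p^2+p$. For Dirichlet characters of $\FF_p[\theta]$ of any conductor, we prove it outside an explicit set of exponents of Hausdorff dimension at most $\log 2/\log p$, and with no exception if $p=2$.
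\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over the prime field $\FF_p$, let $\infty$ be a rational point of $X$, and let $A$ be the ring of functions regular away from $\infty$. We fix a uniformizer $\pi$ at $\infty$ and put $K_\infty=\FF_p((\pi))$. We write $\CC_\infty$ for a completed algebraic closure of $K_\infty$ and $v$ for its valuation, with $v(\pi)=1$.

For $A=\FF_p[\theta]$, Pellarin and Perkins \cite{PP} study generating functions for the series $\sum a^{-n}a(t_1)\cdots a(t_s)$ of \cite{PEL}, the sum being over monic $a$, together with their evaluations at roots of unity. Such an evaluation turns these series into values of the Dirichlet $L$-series of Goss. The latter are defined for all $A$ and all $p$-adic exponents, and the main conjecture on their analytic behavior is Goss's analog of the Riemann hypothesis \cite{GRH}. In this paper we give a method for proving it which uses no ordinarity and applies to every exponent.

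\subsection{Main Functions}
For $a\in K_\infty^\times$, let $\langle a\rangle$ be the $1$-unit such that $a\in\FF_p^\times\pi^{\ZZ}\langle a\rangle$. This map extends uniquely to a homomorphism from the fractional ideals of $A$ to the $1$-units of $\CC_\infty$. Let $\chi$ be a character of the ray class group modulo $\ff\infty$, with values in $\CC_\infty^\times$, where $\ff$ is a non-zero ideal. For $y\in\ZZ_p$ we set
\[L(\chi;x,y):=\sum_{I}\chi(I)\langle I\rangle^yx^{\deg I}=\sum_{d\geq0}S_dx^d,\]
where $I$ runs over the non-zero ideals prime to $\ff$. In the notation of \cite[Chapter 8]{GOS}, this is the $L$-series of $\chi$ at $(x^{-1},-y)$. It is entire in $x$. For $\chi=1$ and $\ff=A$ it is the Goss zeta function of $A$.

The Riemann hypothesis and the simplicity conjecture of \cite[\S2]{GRH} together amount to the following statement.

\smallskip\noindent
$\RH(\chi,y)$: \emph{every sufficiently large circle centered at $0$ carries at most one zero of $L(\chi;x,y)$, counted with multiplicity.}
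\smallskip

\noindent It implies that all but finitely many zeros lie in the local field generated by the coefficients, so that the zeros generate a finite extension of $K_\infty$. The rationality of $\infty$ is a natural assumption, since Goss found counterexamples to the statement when $\infty$ has larger degree; see \cite{GIM} and \cite[\S1]{KMU}.

If $y\in\ZZ_{\geq0}$, then $L(\chi;x,y)$ is a polynomial and there is nothing to prove. \emph{We assume from now on that $y\notin\ZZ_{\geq0}$.} Write $y=\sum y_ep^e$ with $0\leq y_e\leq p-1$. The \emph{weights} $w_1\leq w_2\leq\cdots$ of $y$ are the powers $p^e$, each repeated $y_e$ times, and we put
\[\sigma(n):=w_1+\cdots+w_n.\]

The conjecture was proved for the zeta function of $\FF_p[\theta]$ by Wan \cite{WAN} (see also Diaz-Vargas \cite{DV}), and for that of $\FF_q[\theta]$ by Sheats \cite{SHE}. B\"ockle \cite{BOE} treated one supersingular elliptic curve over $\FF_2$ of class number one, and Qiu \cite{QIU} studied the special polynomials of further curves. Newton polygons of Pellarin's series are the subject of \cite{NP}. The work closest to ours is that of Kramer-Miller and Upton \cite{KMU}, who determine the Newton polygon of the zeta function of every \emph{ordinary} curve, over any finite field, and leave the non-ordinary case open.

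\subsection{Main Results}

\subsubsection{Curves which need not be ordinary}
A curve is ordinary exactly when it has no non-zero exact regular differential. Our first theorem allows such differentials and only bounds their order at $\infty$.

\begin{Theorem}\label{thzeta}
Suppose that no non-zero exact regular differential on $X$ vanishes at $\infty$ to order greater than $p^2+p$. Then the Goss zeta function of $A$ satisfies $\RH(1,y)$ for every $y\in\ZZ_p$.
\end{Theorem}

The hypothesis sets no bound on the genus. It is automatic when $2g-2\leq p^2+p$, for instance for all elliptic curves and all smooth plane curves of degree at most $p+2$. In this range we can also allow characters.

\begin{Theorem}\label{thchar}
If $2g-2+\deg\ff\leq p^2+p$, then $\RH(\chi,y)$ holds for every $y\in\ZZ_p$.
\end{Theorem}

Both theorems are proved in \S\ref{proofs}. The proof also locates the zeros. There is an integer $m\geq0$ depending only on $\chi$, equal to $0$ for the zeta function, such that the large zeros can be listed as $x_j$, for $j$ large, where the $-v(x_j)$ are strictly increasing integers and
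\begin{equation}\label{location}
\sigma\big((p-1)j-m\big)\leq-v(x_j)\leq\sigma\big((p-1)(j+1)-m\big).
\end{equation}

\subsubsection{Evaluation at roots of unity}
Now let $A=\FF_p[\theta]$ and $\pi=1/\theta$. Every Dirichlet character has the form $\chi(a)=a(\xi_1)\cdots a(\xi_m)$, where the $\xi_i$ are algebraic over $\FF_p$ and none occurs more than $p-1$ times. Let $s$ be the number of distinct $\xi_i$. The next result, proved in \S\ref{proofdir}, has no restriction on the conductor.

\begin{Theorem}\label{thdir}
Suppose that $p=2$, or that at least $2(p-1)s$ digits of $y$ are different from $0$ and $p-1$. Then $\RH(\chi,y)$ holds, and the second inequality in \eqref{location} is an equality for all large $j$.
\end{Theorem}

We do not obtain the conjecture in full. The constant field is prime throughout, and we are unable to remove the bound $p^2+p$; see \S\ref{questions}.

\subsubsection{The method}
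The $L$-series is the characteristic series of an infinite matrix $U$. In \S\ref{matrix} we construct $U$ by means of Anderson's trace formula and the local twisting of \cite{KMU}. In the ordinary case, a single term dominates each coefficient of the determinant. In general the expected main term can vanish, and we never estimate it.

Instead, \S\ref{eigen} recovers the $L$-series from a formal left eigenvector of $U$, much as one recovers a Jost function in scattering theory. The coefficients of this eigenvector solve a chain of recurrences of infinite order. In \S\ref{dominant} we determine their size, in the spirit of the theorem of Poincar\'e and Perron, provided that certain ties between valuations do not occur. In \S\ref{ties} we exclude the ties by comparing the valuations $p$-adically. Theorem \ref{thdir} needs one more argument, which differentiates with respect to one digit of $y$ at a time. Derivations are used in a related way by Abramovich and Voloch \cite{AV}.

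\section{An infinite matrix attached to the $L$-series}\label{matrix}

\subsection{Weights}
Put $\rho(n):=w_n+w_{n-(p-1)}+w_{n-2(p-1)}+\cdots$, summing over positive indices. No weight occurs $p$ times. This gives the following facts, which we use constantly.
\begin{itemize}
\item[(W1)] $w_{n+p-1}\geq pw_n>\sigma(n)$ and $\sigma(n+p-1)\geq p\sigma(n)$.
\item[(W2)] The largest power of $p$ dividing $w_n+w_{n+1}+\cdots+w_{n'}$ is $w_n$.
\item[(W3)] $\rho(n)<2w_n$, and $\rho(n)\leq\sigma(n')$ whenever $w_n\leq w_{n'}$.
\end{itemize}
We set
\[\Phi(t):=\prod_{n\geq1}(1-\pi^{w_n}t)=\sum_{n}c_nt^n.\]
The coefficient of $\pi^{\sigma(n)}$ in $c_n$ has the form $\pm\binom{y_e}{i}$ with $0\leq i\leq y_e$. Hence $v(c_n)=\sigma(n)$. For $n<0$ we put $c_n=0$ and $\sigma(n)=+\infty$.

\subsection{The character $\chi$}
Let $F$ be a finite extension of $K_\infty$ which contains all $\chi(I)$ and $\langle I\rangle$, and whose residue field $\kk$ splits the primes dividing $\ff$. Let $\OO=\kk[[\varpi]]$ be its ring of integers. To separate the curve from the coefficients, we write $1/t$ for $\pi$ viewed as a local parameter on $X$. Let $\varphi$ denote the Frobenius of $X$ and $\Car$ the Cartier operator, both extended linearly over the coefficients. Identifying $f\,dt/t$ with $f$, we have $\Car(\sum f_it^i)=\sum f_{pi}t^i$.

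By class field theory and Katz's correspondence \cite[Proposition 4.1.1]{KAT}, there are an invertible $A\otimes\kk$-module $\mathcal N_0$ and an isomorphism $\tau:\varphi^*\mathcal N_0\to\mathcal N_0$ away from $\ff$, such that $\det(1-x\tau\mid\mathcal N_0/P\mathcal N_0)=1-\chi(P)x^{\deg P}$ for $P\nmid\ff$. Suppose that $P\mid\ff$ has degree $d$. Under modifications of $\mathcal N_0$ above $P$, the only invariant of the $d$ orders of $\tau$ at the points above $P$ is a class modulo $p^d-1$. Taking the digits of its representative in $[1,p^d-1]$, we arrange that these orders lie in $[0,p-1]$ and are not all zero. The Euler factor at $P$ is then $1$. Let $Z$ be the resulting divisor of $\tau$.

Extend $\mathcal N_0$ to a line bundle $\mathcal N$ of degree $0$ on $X\otimes\kk$. Then $\tau$ has a pole of order $m:=\deg Z$ at $\infty$. Every $1$-unit of $\kk((1/t))$ has the form $\varphi(\delta)/\delta$ with $\delta$ a $1$-unit. So, after scaling $\tau$ and $x$ by elements of $\kk^\times$, we may choose a formal generator of $\mathcal N$ at $\infty$ on which $\tau$ acts by $t^m$. Evaluation on this generator embeds
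\[\Wb:=\operatorname{Hom}(\mathcal N_0,\Omega^1_A\otimes\kk)\]
in $\kk((1/t))$, and the Cartier operator dual to $\tau$ becomes $f\mapsto\Car(t^mf)$. The elements of degree at most $j$ in $t$ form the space $\Wb_j=H^0(\mathcal N^{-1}\otimes\Omega^1((j+1)\infty))$. For the zeta function, $\mathcal N$ is trivial and $m=0$.

We call an integer $j\geq0$ \emph{good} if $f\mapsto\Car(t^mf)$ maps $\Wb_j$ onto $\Wb_{\lfloor(j+m)/p\rfloor}$.

\begin{Lemma}\label{good}
Every $j\geq\max\{0,2g-1+\deg\ff\}$ is good. For the zeta function, $j\geq0$ is good if no non-zero exact regular differential has order at least $j$ at $\infty$.
\end{Lemma}

\begin{proof}
Let $i=\lfloor(j+m)/p\rfloor$, $\mathcal L=\mathcal N(-(i+1)\infty)$ and $\mathcal L'=\mathcal N(-(j+1)\infty)$. By Serre duality we must show that $\tau:\mathcal L\to\varphi_*\mathcal L'$ is injective on $H^1$. It suffices to show that its cokernel has no non-zero global section.

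The map $\tau$ identifies $\mathcal L'$ with $(\varphi^*\mathcal L)(Z')$, where $Z'=Z+(pi+p-1-j-m)\infty$ has multiplicities in $[0,p-1]$. The canonical connection $\mathcal L'\to\mathcal L'\otimes\Omega^1(Z'_{\rm red})$ therefore has kernel $\mathcal L$, and the cokernel of $\tau$ embeds in its target. The target has degree at most $2g-2+\deg\ff-j$, which gives the first claim. For the zeta function the connection is $d$, and its image consists of exact forms in $\Omega^1(-j\infty)$.
\end{proof}

\subsection{The trace formula}
Let $S$ be the set of degrees of the non-zero elements of $\Wb$. By Riemann--Roch, $S$ is bounded below and contains all positive integers. We abbreviate $L(\chi;x,y)$ to $L$.

\begin{Proposition}\label{trace}
There are $a_{jl}\in\OO$, for $j\in S$ and $l\in\ZZ\setminus S$, with the following properties. The reductions of the series $\varepsilon_j=t^j+\sum_la_{jl}t^l$ form a basis of $\Wb$, the $j$-th one having degree $j$. The matrix
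\[U_{ij}:=c_{pi-j-m}+\sum_{l\notin S}a_{jl}c_{pi-l-m}\qquad(i,j\in S)\]
satisfies $L\equiv\det(1-xU)_{i,j<N}\pmod{\varpi^r}$ for each $r$ and all large $N$.
\end{Proposition}

\begin{proof}
By class field theory, $I\mapsto\langle I\rangle^y$ is a character of $\pi_1(\operatorname{Spec}A)$ with values in $1+\varpi\OO$. By Lang's isogeny, such characters of the fundamental group of a connected affine $\FF_p$-scheme $\operatorname{Spec}R$ correspond functorially to the elements $\beta\in1+\varpi(R\otimes\kk)[[\varpi]]$, modulo those of the form $\varphi(\gamma)/\gamma$. The value at a closed point is the norm of $\beta$ at that point.

Let $\beta$ correspond to our character. For the ring $\FF_p[t]$ one can take $\beta=\Phi$. For both rings, the local component at $\infty$ is $a\mapsto\langle a\rangle^{-y}$. Hence $\beta=\Phi\,\varphi(\gamma)/\gamma$ with $\gamma\in1+\varpi\kk((1/t))[[\varpi]]$. Multiplication by $\gamma^{-1}$ carries the operator $f\mapsto\Car(t^m\beta f)$ on $\Wb[[\varpi]]$ to the operator $f\mapsto\Car(t^m\Phi f)$ on $W:=\gamma^{-1}\Wb[[\varpi]]$. The coefficients of the $t^j$, $j\in S$, are coordinates on $\Wb$, hence on $W$. Let $(\varepsilon_j)$ be the corresponding topological basis of $W$. The matrix of the operator is then $U$.

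We use Anderson's trace formula (\cite{AND}; see \cite[Chapter 8]{BP} for general coefficients). It states that the $L$-function of a locally free $\tau$-module on a smooth affine curve, with coefficients in a field, equals $\det(1-x\kappa)$. Here $\kappa$ is the dual Cartier operator, restricted to any finite dimensional stable subspace modulo which it is locally nilpotent. We apply this over $\kk(\varpi)$, with $\beta$ truncated modulo $\varpi^r$. Thus $L$ is congruent to the determinant of $1-xU$ on $\gamma^{-1}\Wb_J\otimes\OO/\varpi^r$ for all large $J$.

Modulo $\varpi^r$, these modules and the spans of the $\varepsilon_j$, $j\leq J$, contain each other after a bounded shift of $J$. Moreover, $U$ sends degree $J$ to degree at most $J/p+O(1)$. So $U$ maps the larger module into the smaller one, and the two determinants agree.
\end{proof}

\section{A formal eigenvector}\label{eigen}

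For integers $a$ and $j$, put
\[n_j(a):=(p-1)j+pa-m,\]
so that the first term of $U_{j+a,j}$ is $c_{n_j(a)}$. Fix $N_0$ with $(p-1)N_0>m$. We define
\[\lambda_i:=\prod_{N_0\leq j<i}c_{n_j(1)},\qquad\Lambda_i:=v(\lambda_i)=\sum_{N_0\leq j<i}\sigma(n_j(1)).\]
In particular, $\Lambda_i=0$ for $i\leq N_0$. We have
\begin{equation}\label{keyineq}
\sigma(pi-j-m)\geq\Lambda_i-\Lambda_j+(i-j-1)\qquad(i>j\geq N_0).
\end{equation}
Indeed, equality holds for $i=j+1$. When $i$ increases by one, the left side increases by at least $w_{n-p+2}+\cdots+w_{n+1}$, where $n=n_i(1)$. This sum exceeds $\sigma(n)$, because $w_{n+1}>\sigma(n-p+1)$ by (W1).

\begin{Proposition}\label{jost}
There are an integer $d_0$ and vectors $\eta^{(k)}\in F^S$, $k\geq0$, with $\eta^{(0)}\neq0$ and $\lambda_i\eta_i^{(k)}\in\OO$, such that
\[\sum_{i\in S}\eta^{(k)}_iU_{ij}=\eta^{(k-1)}_j\qquad(j\in S,\ k\geq0),\]
where $\eta^{(-1)}=0$. Moreover, for each $r$ and all large $N$ there is a unit $E$ of $\OO[[1/x]]$ such that
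\begin{equation}\label{jostcong}
\sum_{k\geq0}\lambda_N\eta_N^{(k)}x^{N-k+d_0}\equiv E\,L\pmod{\varpi^r}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\kappa_i=\lambda_ix^{\max\{0,i-N_0\}}$. In the unknowns $D_i=\kappa_i\eta_i$, the equations $\eta_j=x\sum_i\eta_iU_{ij}$ become
\[D_j=\sum_ib_{ij}D_i,\qquad b_{ij}=xU_{ij}\kappa_j/\kappa_i.\]
By \eqref{keyineq}, each $b_{ij}$ is a monomial in $x$ with coefficient in $\OO$, and $b_{ij}\to0$ as $i\to\infty$. For $j\geq N_0$ we have $b_{j+1,j}\in1+\varpi\OO$, and $b_{ij}\in\varpi\OO[1/x]$ if $i\geq j+2$. Finally, the $b_{ij}$ with $i\leq j$ tend to $0$ uniformly as $j\to\infty$.

Keep only the equations with $j\leq n$ and the unknowns with $i\leq n+1$. The signed maximal minors form a solution $D_i^{[n]}\in\OO[x,1/x]$. Up to sign, $D_i^{[n]}/\kappa_i$ is a maximal minor of the truncation of $1-xU$, divided by $\kappa_{n+1}$. So its degree in $x$ is bounded above independently of $i$ and $n$.

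Fix $r$, take $N$ large and $n\geq N$, and omit the unknown $D_N$. Modulo $\varpi^r$, the remaining square matrix is block triangular. The block with $i,j<N$ has determinant $L$, by Proposition \ref{trace}. The other block has entries in $\OO[1/x]$, and modulo $\varpi$ it is triangular with diagonal entries $-1$. Thus $D_N^{[n]}\equiv EL$ with $E\in\pm1+\varpi\OO[1/x]$.

Since $\OO$ is compact, we may let $n\to\infty$ along a sequence for which all coefficients of all $D_i^{[n]}$ converge. The limit solves the infinite system and satisfies the same congruences, with $E\in\pm1+\varpi\OO[[1/x]]$. In particular it is not zero. We expand the vector $(D_i/\kappa_i)$ in decreasing powers of $x$, starting from the first one that occurs.
\end{proof}

\section{Dominant terms}\label{dominant}

We refer to $\eta^{(k)}$ as \emph{level $k$}. The word ``large'' will mean larger than a bound which may depend on the level. Put
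\[\ell_i^{(k)}:=-v(\eta_i^{(k)})\leq\Lambda_i,\qquad G_j:=\sum_{i\in S}\eta_i^{(k)}c_{pi-j-m}.\]
By \eqref{keyineq}, $G_l\in\OO$ for $l\leq N_0$. The equations of Proposition \ref{jost} read
\begin{equation}\label{recurrence}
G_j+\sum_{l\notin S}a_{jl}G_l=\eta_j^{(k-1)}\qquad(j\in S).
\end{equation}
Only indices $l\leq0$ occur here, so $G_j\equiv\eta_j^{(k-1)}\pmod\OO$. We call $j$ a \emph{column}, and we define
\[M_j:=\max_i\big(\ell_i^{(k)}-\sigma(pi-j-m)\big).\]
When $M_j$ is finite, $I_j$ denotes the set of differences $i-j$, where $i$ attains the maximum. We have $-v(G_j)\leq M_j$, with equality if $|I_j|=1$. Also $M_j\leq\Lambda_j$, by \eqref{keyineq}.

\begin{Lemma}\label{monge}
Let $e\in I_j$. If $n_j(e)\geq1$, then $M_{j+1}-M_j\geq w_{n_j(e)}$. If $e'\in I_{j+1}$, then $M_{j+1}-M_j\leq w_{n_j(e'+1)}$ and $e'\geq e-1$.
\end{Lemma}

\begin{proof}
From column $j$ to column $j+1$, the term of index $i$ increases by $w_{pi-j-m}$, provided that $pi-j-m\geq1$. This gives both bounds. They contradict (W1) if $e\geq e'+2$.
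\end{proof}

\begin{Definition}
A level has \emph{type $a$} if $a$ is the largest integer which lies in $I_j$ for all large $j$. It is \emph{pure} of type $a$ if $I_j=\{a-1,a\}$ for all large $j$.
\end{Definition}

For a level of type $a$ and large $j$, we have $\ell_{j+a}=M_j+\sigma(n_j(a))$. Put $\mu_i:=n_{i-a}(a)=(p-1)i+a-m$. By Lemma \ref{monge}, for large $i$ we have $\ell_i\geq\sigma(\mu_i)$ and
\begin{equation}\label{increments}
w_{\mu_i}+\cdots+w_{\mu_i+p-1}\leq\ell_{i+1}-\ell_i\leq w_{\mu_i+1}+\cdots+w_{\mu_i+p}<w_{\mu_i+2p-1}.
\end{equation}
The first inequality is an equality if the level is pure.

\begin{Lemma}\label{pure}
If $|I_j|\geq2$ for all large $j$, then the level is pure of type at most $1$.
\end{Lemma}

\begin{proof}
We have $\min I_{j+1}\geq\max I_j-1\geq\min I_j$. If $\min I_j\geq1$ for large $j$, then
\[M_{j+1}-M_j\geq w_{n_j(2)}\geq\sigma(n_j(1))+1=\Lambda_{j+1}-\Lambda_j+1,\]
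contrary to $M_j\leq\Lambda_j$. So $\min I_j$ is eventually a constant $a-1\leq0$, and then $I_j=\{a-1,a\}$.
\end{proof}

The geometry of $X$ enters the proofs of Theorems \ref{thzeta} and \ref{thchar} only through Lemma \ref{good} and the next result.

\begin{Proposition}\label{levelzero}
Level $0$ is pure. If $J$ is good, its type is at least $1-(1-\frac1p)(J+1)$.
\end{Proposition}

\begin{proof}
Rescale $\eta=\eta^{(0)}$, for this proof only, so that the least valuation of the terms $\eta_ic_{pi-l-m}$ with $l\leq J$ is $0$. Suppose that $pi-l-m=0$ for all the terms of valuation $0$. Then the reductions of the $\eta_i$, $i\leq(J+m)/p$, define a non-zero linear form on $\Wb_{\lfloor(J+m)/p\rfloor}$. By \eqref{recurrence} for $j\leq J$, this form vanishes on $\Car(t^m\Wb_J)$. That is impossible, since $J$ is good.

Hence some term of valuation $0$ has $pi-l-m\geq1$. It must have $l=J$, since otherwise we could increase $l$. Thus $M_J=0$, and $I_J$ contains an element $e$ with $n_J(e)\geq1$. By \eqref{recurrence}, all $G_j$ lie in $\OO$, so $|I_j|\geq2$ whenever $M_j>0$. Induction with Lemma \ref{monge} gives $M_j>0$ and $\max I_j\geq e$ for all $j>J$. By Lemma \ref{pure}, the level is pure of type at least $e\geq(J+1)/p-J$.
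\end{proof}

\subsection{From one level to the next}\label{next}
Suppose that level $k-1$ has type $b\leq1$. We write $\ell_j$ and $\mu_j$ for the quantities attached to level $k-1$, and $M_j$ and $I_j$ for those attached to level $k$. For large $j$ we have $-v(G_j)=\ell_j$. Hence $M_j\geq\ell_j$, with equality if $|I_j|=1$. For $e\in\ZZ$, set
\[R_j(e):=\rho(n_j(e)+1),\qquad B_j(e):=\ell_j-R_j(e).\]
We note that $R_{j+1}(e)-R_j(e)=w_{n_j(e+1)}$ and $n_j(e)-\mu_j=pe-b$. By \eqref{increments}, the sequence $B(e)$ is
\begin{equation}\label{monotone}
\begin{cases}
\text{eventually strictly increasing}&\text{if }pe-b\leq-1,\\
\text{eventually strictly decreasing}&\text{if }pe-b\geq p-1.
\end{cases}
\end{equation}
All these sequences take their values in the discrete group $v(F^\times)$.

The \emph{threshold} of level $k$ is the least integer $a$ such that $B_j(a)\to-\infty$. By \eqref{monotone},
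\begin{equation}\label{contraction}
b/p\leq a\leq1.
\end{equation}
A \emph{tie} of a sequence $B$ is a pair $j<j'$ such that $B_j=B_{j'}\geq B_l$ for $j\leq l\leq j'$. We call level $k$ \emph{tie-free} if neither $B(a)$ nor $B(a-1)$ has a tie with $j$ large.

\begin{Proposition}\label{structure}
Let level $k$ be tie-free, with threshold $a$. Then either it is pure of type greater than $a$, or it has type $a$ and each large column $j$ is of one of three kinds:
\begin{itemize}
\item[(i)] $I_j=\{a\}$ and $M_j=\ell_j$. In this case we put $\alpha(j)=j$.
\item[(ii)] $I_j=\{a-1,a\}$ and $M_j-R_j(a-1)=B_{\alpha(j)}(a-1)$, where $\alpha(j)$ is the last column of kind {\rm(i)} before $j$.
\item[(iii)] $I_j=\{a,a+1\}$ and $M_j-R_j(a)=B_{\alpha(j)}(a)$, where $\alpha(j)$ is the first column of kind {\rm(i)} after $j$.
\end{itemize}
In the second case, kind {\rm(i)} occurs infinitely often. Kind {\rm(ii)} does not occur for large $j$ if $B(a-1)$ is eventually strictly increasing. Kind {\rm(iii)} does not occur for large $j$ if $B(a)$ is eventually strictly decreasing.
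\end{Proposition}

\begin{proof}
Call a column \emph{high} if $\max I_j>a$, and \emph{low} if $\min I_j<a$. We use Lemma \ref{monge} throughout.

If all large columns are high, then $M_j-R_j(a)$ is eventually non-decreasing. Since $B_j(a)\to-\infty$, we get $M_j>\ell_j$ for large $j$. The level is then pure of type greater than $a$, by Lemma \ref{pure}. We exclude this case from now on.

If all large columns are low, then $M_j-R_j(a-1)$ is eventually non-increasing, so $B(a-1)$ is bounded above. This sequence has discrete values and does not tend to $-\infty$. It therefore has ties with $j$ arbitrarily large, contrary to our assumption.

Suppose that $j$ is high and $j+1$ is not. Then $I_{j+1}=\{a\}$ and $M_{j+1}-M_j=w_{n_j(a+1)}$, so that $B_j(a)\leq B_{j+1}(a)$. Suppose that $j$ is not low and $j+1$ is low. Then $I_j=\{a\}$ and $M_{j+1}-M_j=w_{n_j(a)}$, so that $B_{j+1}(a-1)\leq B_j(a-1)$. This proves the last two assertions. By \eqref{monotone}, it also shows that high and low columns cannot both occur infinitely often. A column which is neither high nor low is of kind (i).

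Consider a maximal run of large high columns. It is followed by a column $\alpha$ of kind (i). We show by descending induction that each $j$ in the run is of kind (iii). Since $a\in I_{j+1}$, we have $\max I_j=a+1$ and $M_{j+1}-M_j=w_{n_j(a+1)}$. Thus $M_l-R_l(a)=B_\alpha(a)$ for $j\leq l\leq\alpha$. If $M_j=\ell_j$, then $(j,\alpha)$ is a tie of $B(a)$. So $M_j>\ell_j$ and $|I_j|\geq2$. As $j$ is not low, $I_j=\{a,a+1\}$.

In the same way, a maximal run of large low columns is preceded by a column $\alpha$ of kind (i). If $j$ is in the run and $a\in I_{j-1}$, then $\min I_j=a-1$ and $M_j-M_{j-1}=w_{n_{j-1}(a)}$. Since $(\alpha,j)$ is not a tie of $B(a-1)$, ascending induction gives $M_j>\ell_j$ and shows that $j$ is of kind (ii).
\end{proof}

\section{Ties and the proofs of Theorems \ref{thzeta} and \ref{thchar}}\label{ties}

\subsection{A $p$-adic obstruction to ties}

\begin{Definition}
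A level which has a type is \emph{clean} if $\ell_i=O(\sigma(\mu_i))$ and if, for all large $i<i'$, the difference $\ell_{i'}-\ell_i$ is an integer which is divisible by no weight greater than $w_{\mu_i}$.
\end{Definition}

A pure level is clean. Indeed, by \eqref{increments} and (W2), $w_{\mu_i}$ is the largest power of $p$ dividing $\ell_{i+1}-\ell_i$, and all later increments are divisible by $pw_{\mu_i}$. The bound on $\ell_i$ follows from $\ell_{i+1}-\ell_i\leq\sigma(\mu_{i+1})$ and (W1).

In the next two lemmas we keep the notation of \S\ref{next}, and we write $n_j=n_j(a)$.

\begin{Lemma}\label{clean}
Suppose that level $k-1$ is clean. Then level $k$ is tie-free. It is clean unless it has type $a$ and infinitely many columns of kind {\rm(iii)}. This exception does not arise if $a=1$ or if level $k-1$ is pure.
\end{Lemma}

\begin{proof}
We have $\ell_j\geq\sigma(\mu_j)$ and $\ell_j-\rho(n_j+1)\to-\infty$. By (W3), this forces
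\begin{equation}\label{nextdigit}
w_{n_j+1}>w_{\mu_j}
\end{equation}
for large $j$. Since level $k-1$ is clean, we deduce that
\begin{equation}\label{notdiv}
\ell_{j'}-\ell_j\not\equiv0\pmod{w_{n_j+1}}\qquad\text{for all large }j<j'.
\end{equation}
As $R_{j'}(a)-R_j(a)$ is divisible by $w_{n_j+1}$, the sequence $B(a)$ has no tie with $j$ large. If $pa-b\leq p-1$, then $B(a-1)$ is eventually strictly increasing. If $pa-b\geq p$, then $R_{j'}(a-1)-R_j(a-1)$ is divisible by $w_{n_j}>w_{\mu_j}$. In both cases $B(a-1)$ has no tie with $j$ large. So level $k$ is tie-free.

Suppose that level $k$ has type $a$ and that its large columns are of kinds (i) and (ii). Then $M_j\leq\ell_{\alpha(j)}+\rho(n_j)=O(\sigma(n_j))$. To prove that the level is clean, we must show that no weight greater than $w_{n_j}$ divides the integer
\[D:=M_{j'}-M_j+\sigma(n_{j'})-\sigma(n_j)\]
for large $j<j'$. If $pa-b\leq p-1$, all large columns are of kind (i), and this follows from \eqref{notdiv}.

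Let $pa-b\geq p$, and put $\alpha=\alpha(j)$ and $\alpha'=\alpha(j')$. If $\alpha=\alpha'$, then $D$ is the sum of $w_{n_l}+\cdots+w_{n_l+p-1}$ over $j\leq l<j'$, and we conclude as for a pure level. If $\alpha<\alpha'$, then $D\equiv\ell_{\alpha'}-\ell_\alpha\pmod{w_{n_\alpha}}$. This class is not zero, because $w_{n_\alpha}>w_{\mu_\alpha}$. Since $\alpha\leq j$, the claim follows.

Finally, $B(a)$ is eventually strictly decreasing if $a=1$, by \eqref{monotone}. The same holds if level $k-1$ is pure, for then $\ell_{j+1}-\ell_j<pw_{\mu_{j+1}}\leq w_{n_j+p}$ by \eqref{nextdigit} at $j+1$.
\end{proof}

\begin{Lemma}\label{exception}
Suppose that the exception of Lemma \ref{clean} arises with $a=0$. Then level $k+1$ has threshold $1$ and is tie-free.
\end{Lemma}

\begin{proof}
Let $B'$ denote the sequences attached to level $k+1$. By \eqref{monotone}, $B'(1)$ is eventually strictly decreasing. The large columns of level $k$ are of kinds (i) and (iii), so
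\[B'_j(0)=M_j-R_j(0)+\sigma(n_j)=B_{\alpha(j)}(0)+\sigma(n_j).\]
If $j$ is of kind (iii), then $\alpha(j+1)=\alpha(j)$. This gives $B'_{j+1}(0)>B'_j(0)$, and also
\[B'_{j+1}(0)=M_j-\rho(n_j+1)+\sigma(n_{j+1})\geq M_j\geq0.\]
Hence $B'(0)$ does not tend to $-\infty$, and the threshold is $1$. Moreover, in a tie $(j,j')$ of $B'(0)$ with $j$ large, the column $j$ must be of kind (i). But then $B'_{j'}(0)-B'_j(0)\equiv\ell_{\alpha(j')}-\ell_j\not\equiv0\pmod{w_{n_j+1}}$, by \eqref{notdiv}.
\end{proof}

\subsection{Uniformity in the level}
So far the meaning of ``large'' has depended on the level. We now remove this dependence for consecutive levels of the same type $a\in\{0,1\}$. Write $n_j=n_j(a)$ and let $N\geq N_0$. To a level with sequence $\ell$ we attach the numbers
\[\Omega_j=\ell_j\quad(j\geq N),\qquad\Omega_j=\Omega_{j+1}-w_{n_j}-\tfrac12\quad(N_0\leq j<N).\]
We consider two conditions:
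\begin{itemize}
\item[$(\mathrm A_N)$] $w_{n_j}<\ell_{j+1}-\ell_j<w_{n_j+p}$ for all $j\geq N$;
\item[$(\mathrm B_N)$] $\Omega_{N_0}>0$, and $\ell_j\leq\Omega_j$ for all $j\geq N_0$.
\end{itemize}
A level of type $a$ has $\ell_{j+1}-\ell_j\geq w_{n_j}+1$ for large $j$, by \eqref{increments}. It therefore satisfies $(\mathrm B_N)$ for all large $N$.

\begin{Lemma}\label{uniform}
Suppose that level $k-1$ satisfies $(\mathrm A_N)$ and $(\mathrm B_N)$, and that
\begin{equation}\label{shift}
\ell^{(k)}_{j+a}=\ell^{(k-1)}_j+\sigma(n_j)
\end{equation}
for all large $j$. Then \eqref{shift} holds for all $j\geq N$, and level $k$ satisfies $(\mathrm B_{N+a})$.
\end{Lemma}

\begin{proof}
We have $w_{n_j}<\Omega_{j+1}-\Omega_j<w_{n_j+p}$ for all $j\geq N_0$. It follows that
\begin{equation}\label{offdiag}
\Omega_i+\sigma(n_i)-\sigma(n_i+i-j)<\Omega_j\qquad(i,j\geq N_0,\ i\neq j).
\end{equation}
Indeed, $\Omega_i-\Omega_j<(i-j)w_{n_i+1}$ if $i>j$, and $\Omega_j-\Omega_i>(j-i)w_{n_i}$ if $i<j$.

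The numbers $\ell^{(k)}_{j+a}-\sigma(n_j)-\Omega_j$, $j\geq N_0$, vanish for large $j$. Let $T\geq0$ be their maximum. In any column $j\geq N_0$, every term of $G_j$ other than that of index $j+a$ has $-v<\Omega_j+T$. For the indices at least $N_0+a$ this is \eqref{offdiag}, and the remaining terms lie in $\OO$. At a column where $T$ is attained we get $\ell_j^{(k-1)}=\Omega_j+T$, so $T=0$. For $j\geq N$ we have $-v(G_j)=\Omega_j$, and this now forces \eqref{shift}.

Let $\Omega'$ be attached to level $k$ and to $N+a$. The increments of $\Omega_j+\sigma(n_j)$ are at least $w_{n_{j+a}}+\frac12$. Hence $\Omega'_{j+a}\geq\Omega_j+\sigma(n_j)\geq\ell^{(k)}_{j+a}$ for $j\geq N_0$. This also gives $\Omega'_{N_0}>0\geq\ell^{(k)}_{N_0}$.
\end{proof}

\begin{Lemma}\label{notforever}
Let level $k$ be clean of type $0$. It is impossible that every later level has threshold $0$, type $0$, and all its large columns of kind {\rm(i)}.
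\end{Lemma}

\begin{proof}
Suppose otherwise, and write $\ell=\ell^{(k)}$ and $n_j=n_j(0)$. There is $C>0$ with $0<\ell_j\leq C\sigma(n_j)$ for large $j$. For each $r\geq0$ we have
\begin{equation}\label{pile}
\ell_j^{(k+r)}=\ell_j+r\sigma(n_j)
\end{equation}
for large $j$, and $\ell_j^{(k+r)}-\rho(n_j+1)\to-\infty$. By (W3), $w_{n_j+1}/\sigma(n_j)\to\infty$. In particular, for large $j$,
\[\sigma(n_j)\leq(p-1)w_{n_j}+\sigma(n_{j-1})\leq(p-\tfrac12)w_{n_j}.\]

Let $Q$ be a large power of $p$, and let $N$ be the last index with $w_{n_N+1}\leq Qw_{n_N}$. Then $N\to\infty$ as $Q\to\infty$. If $Q$ is large enough, all $j>N$ satisfy
\[w_{n_j+1}\geq pQw_{n_j}>(Q+C+4)\sigma(n_j).\]
Thus the sequence $\ell_j+r\sigma(n_j)$ satisfies $(\mathrm A_N)$ for $0\leq r\leq Q+4$. By Lemma \ref{uniform} and induction, \eqref{pile} holds for these $r$ and all $j\geq N$. Hence $\Lambda_N\geq(Q+4)\sigma(n_N)$. On the other hand, $n_j(1)=n_{j+1}+1$, so (W1) gives
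\[\Lambda_N\leq\sigma(n_N+1)+2\sigma(n_{N-1}+1)\leq(Q+3)\sigma(n_N).\]
This is a contradiction.
\end{proof}

\subsection{The Newton polygon}

\begin{Proposition}\label{master}
If level $0$ has type greater than $-p^2$, then $\RH(\chi,y)$ and \eqref{location} hold. If it has type $1$, the second inequality in \eqref{location} is an equality for large $j$.
\end{Proposition}

\begin{proof}
\emph{Some level has type $1$.} Level $0$ is pure. By Lemma \ref{clean}, Proposition \ref{structure} and \eqref{contraction}, level $1$ is clean of type greater than $-p$. By \eqref{contraction} again, the later thresholds are $0$ or $1$. As long as the levels are clean, the next one is tie-free and has a type. If one of them is not clean, Lemma \ref{exception} shows that the following level is tie-free with threshold $1$. It then has type $1$, since no pure level has larger type.

Suppose that all levels are clean and that none has type $1$. Then the levels $k\geq2$ have threshold $0$ and type $0$. By Lemma \ref{exception}, they have no large column of kind (iii). By \eqref{monotone}, those with $k\geq3$ have no large column of kind (ii). This contradicts Lemma \ref{notforever}.

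\smallskip
\emph{The first level of type $1$.} Let it be level $k$, with its sequence $M_j$. Write $n_j=n_j(1)$ and put
\[s_j:=\sigma(n_j)-(M_{j+1}-M_j).\]
We claim that the $s_j$ are eventually strictly increasing integers, with
\begin{equation}\label{slopes}
\sigma(n_j-p)\leq s_j\leq\sigma(n_j-1).
\end{equation}
If level $k$ is pure, then $s_j=\sigma(n_j-1)$ and the claim is clear. Otherwise it is tie-free with threshold $1$, and its large columns are of kinds (i) and (ii). Level $k-1$ has type at most $0$, and $\ell=\ell^{(k-1)}$ has integral increments for large $j$. By \eqref{increments}, $\ell_{j+1}-\ell_j\leq\sigma(n_j)-\sigma(n_j-p)$. The difference $M_{j+1}-M_j$ is always at least $w_{n_j}$. It equals $w_{n_j}$ if $j+1$ is of kind (ii), and it equals $\ell_{j+1}-M_j\leq\ell_{j+1}-\ell_j$ if $j+1$ is of kind (i). This proves \eqref{slopes}.

Since $n_{j+1}-p=n_j-1$, we get $s_j\leq s_{j+1}$. Equality would force both $M_{j+1}-M_j=w_{n_j}$ and $M_{j+1}=\ell_{j+1}$. Then $(\alpha(j),j+1)$ would be a tie of $B(0)$. The claim follows.

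\smallskip
\emph{The later levels.} By \eqref{monotone} and induction, each later level is tie-free, has threshold $1$ and type $1$, and has all its large columns of kind (i). So \eqref{shift} holds, with $a=1$, for each of them and for large $j$. By \eqref{increments}, level $k$ satisfies $(\mathrm A_{N_1})$ and $(\mathrm B_{N_1})$ for some $N_1$. By (W1), if a level satisfies $(\mathrm A_N)$ and \eqref{shift} holds for $j\geq N$, then the next level satisfies $(\mathrm A_{N+1})$. Hence Lemma \ref{uniform} applies at every step. It gives
\[v\big(\lambda_{j+1+r}\,\eta^{(k+r)}_{j+1+r}\big)=\Lambda_j-M_j\]
for all $r\geq0$ and all $j$ beyond a bound independent of $r$.

Put $\nu_d:=\Lambda_j-M_j$, where $d=j+1-k+d_0$. Then $\nu_{d+1}-\nu_d=s_j$. We have shown that, for $d$ large and every $N\geq d+k-d_0$, the coefficient of $x^d$ on the left side of \eqref{jostcong} has valuation $\nu_d$.

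\smallskip
\emph{Conclusion.} Fix a large $d$. Choose $r$ with $v(\varpi^r)>\nu_d$, and then $N$ large. On the left side of \eqref{jostcong}, the coefficients of $x^{d'}$ with $d'>d$ all have valuation greater than $\nu_d$. For $d'\leq N-k+d_0$ this holds because $\nu$ is increasing. For larger $d'$ they vanish modulo $\varpi^r$, because $L$ is a polynomial modulo $\varpi^r$. Multiplying by $E^{-1}\in\OO[[1/x]]^\times$, we obtain $v(S_d)=\nu_d$.

The $s_j$ increase strictly to infinity. So all large $d$ are vertices of the Newton polygon of $L$, and the slopes are the $s_j$. This is $\RH(\chi,y)$, and \eqref{slopes} is \eqref{location}.
\end{proof}

\subsection{Proofs of Theorems \ref{thzeta} and \ref{thchar}}\label{proofs}
Under either hypothesis, $J=p^2+p+1$ is good, by Lemma \ref{good}. By Proposition \ref{levelzero}, the type of level $0$ is at least
\[1-\Big(1-\frac1p\Big)(p^2+p+2)=-p^2+\frac2p.\]
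Proposition \ref{master} applies. \qed

\section{Evaluations at roots of unity and the proof of Theorem \ref{thdir}}

In this section $A=\FF_p[\theta]$, $F=\kk((\pi))$ and $h:=(t-\xi_1)\cdots(t-\xi_m)$. In \S\ref{matrix} we may take $\tau=h\varphi$ and $\gamma=1$. Then $S$ is the set of positive integers. After a unitriangular change of basis over $\kk$, the matrix $U$ becomes that of $f\mapsto\Car(h\Phi f)$ in the basis $t,t^2,\dots$.

\subsection{Exact entire functions of slow growth}
Let $F_e=\kk((\pi^{p^e}))$ and
\[\Phi_e:=\prod_{i\geq e}(1-\pi^{p^i}t)^{y_i}\in F_e[[t]].\]
For a non-zero entire function $u$, let $z(u,r)$ be its number of zeros with $v(t)\geq-r$. This is the right derivative of $r\mapsto\max_i(ir-v(u_i))$. We call $u$ \emph{exact} if $\Car u=0$; in that case $z(u,r)$ is prime to $p$. Let $\iota(z)=z-\lfloor z/p\rfloor$ be the number of integers in $[1,z]$ which are prime to $p$.

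For $c\in\ZZ$, let $V_e(c)$ consist of $0$ and of the exact entire functions $u\in F_e[[t]]$, divisible by $th\Phi_e$, such that
\[\delta(r):=\iota(z(u,r))-z(h\Phi_e,r)\leq c\quad\text{for all }r\geq0.\]

\begin{Lemma}\label{dimension}
The set $V_e(c)$ is a vector space over $F_e$. Its dimension is at most $\max\{0,m+c\}$, and it is at most $c$ if $m+c\geq(p-1)s$.
\end{Lemma}

\begin{proof}
Let $u\neq0$ be exact and divisible by $th\Phi_e$. We first show that $\delta$ is non-decreasing. It suffices to look at $r=p^i$ with $i\geq e$. The normalized reduction of $u(\pi^{-p^i}t)$ is an exact polynomial with a root of multiplicity at least $y_i$ at $1$. Its extreme exponents are the values of $z(u,\cdot)$ just before $r$ and at $r$. If they differ by at least $p$, then $\iota$ increases by at least $p-1\geq y_i$. Otherwise its exponents are distinct modulo $p$, and a Vandermonde determinant shows that it has at least $y_i+1$ terms. Again $\iota$ increases by at least $y_i$.

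For large $r$, let $z_c(r)$ be the integer prime to $p$ with $\iota(z_c(r))=z(h\Phi_e,r)+c$. If $u\in V_e(c)$, then $z(u,r)\leq z_c(r)$. If not, then $z(u,r)\geq z_c(r)+1$ for all large $r$. So the condition on $\delta$ is equivalent to
\begin{equation}\label{growth}
\max_i(ir-v(u_i))\leq\int^rz_c+O(1)\qquad(r\to\infty),
\end{equation}
which defines a vector space.

The normalized reduction of an element of $V_e(c)$ on the unit disc is an exact polynomial, divisible by $th$, with $\iota(\deg)\leq m+c$. The exact polynomials with $\iota(\deg)\leq m+c$ form a space of dimension $\max\{0,m+c\}$. If $m+c\geq(p-1)s$, this space contains all exact polynomials of degree less than $ps$. By the Chinese remainder theorem in $\kk[t^p]$, these realize arbitrary combinations of $t,\dots,t^{p-1}$ modulo each $(t-\xi_i)^p$. The multiplicities of $h$ are at most $p-1$, so divisibility by $th$ imposes $m$ independent conditions.
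\end{proof}

\begin{Lemma}\label{digit}
Let $D=\dim V_e(c)$. Then
\[\dim V_{e+1}(c+y_e)\geq D+y_e\qquad\text{or}\qquad\dim V_{e+1}(c+y_e-p+1)\geq D.\]
\end{Lemma}

\begin{proof}
Let $\partial$ be the derivation with respect to $\pi^{p^e}$, acting on coefficients, and let $\zeta=\pi^{-p^e}$. The space $V'=F_e\otimes_{F_{e+1}}V_{e+1}(c+y_e)$ is stable under $\partial$. It contains $V_e(c)$. To see this, decompose $u\in V_e(c)$ in the basis $(\pi^{ip^e})_{0\leq i<p}$ of $F_e$ over $F_{e+1}$. The components are exact, divisible by $th\Phi_{e+1}$, and satisfy \eqref{growth}.

Suppose that some $u\in V_e(c)$ has order $b<p$ at $\zeta$. Then $b\geq y_e$. Since $\partial\zeta\neq0$, the function $\partial^iu$ has order $b-i$ at $\zeta$ for $0\leq i\leq b$. So $V'$ has elements of each order $0,\dots,y_e-1$, and these are independent modulo $V_e(c)$. This is the first alternative.

Otherwise, every $u\in V_e(c)$ is divisible by $t^p-\zeta^p$. The quotient is exact, and the division lowers $\iota(z(u,r))$ by $p-1$ for large $r$. Decomposing as before, we embed $V_e(c)$ in $F_e\otimes V_{e+1}(c+y_e-p+1)$.
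\end{proof}

\begin{Proposition}\label{vanishing}
Under the hypothesis of Theorem \ref{thdir}, we have $V_0(0)=0$.
\end{Proposition}

\begin{proof}
If $p=2$ or $m=0$, then $m=(p-1)s$ and Lemma \ref{dimension} gives the result. In the other cases, suppose that $V_0(0)\neq0$. Starting from $(c,D)=(0,1)$ at $e=0$, Lemma \ref{digit} gives, for each $e$, a pair $(c,D)$ with $\dim V_e(c)\geq D$. Each step adds either $(y_e,y_e)$ or $(y_e-p+1,0)$ to the pair. Thus $D-c$ never decreases, and $1\leq D-c\leq m$ by Lemma \ref{dimension}.

So at most $m-1$ digits different from $0$ and $p-1$ give a step of the second sort. As $m\leq(p-1)s$, at least $(p-1)s$ such digits give a step of the first sort. Hence $m+c\geq D>(p-1)s$ for some $e$. Lemma \ref{dimension} then gives $D\leq c$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thdir}}\label{proofdir}
By Proposition \ref{master}, it suffices to show that the pure level $0$ has type $1$. Suppose that its type is at most $0$. Write $n_j=n_j(0)$. Choose real numbers $\Omega_j$ and $\Omega'_j$, $j\geq1$, such that
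\[\Omega_{j+1}-\Omega_j=\tfrac32w_{n_j},\qquad\Omega'_j=\Omega_j+\sigma(n_j)\qquad(j\geq N_0).\]
Let $\mathcal B$ be the Banach space of the sequences $(f_j)$ in $F$ with $v(f_j)-\Omega_j\to\infty$, and define $\mathcal B'$ in the same way with $\Omega'$. For large $i$ we have $v(U_{ii})=\sigma(n_i)$. The computation which gave \eqref{offdiag} shows that
\[\Omega'_i-v(U_{ij})-\Omega_j\leq-\tfrac14w_{n_i}+O(1),\]
uniformly in $j\neq i$. So $U:\mathcal B\to\mathcal B'$ is the sum of an isomorphism and a completely continuous map. By the Fredholm alternative \cite{SER}, such a map is injective if and only if it is surjective.

Level $0$ is pure, with $\mu_i\leq n_i$. By \eqref{increments}, $\ell_i^{(0)}\leq\Omega'_i+O(1)$. Thus $\eta^{(0)}$ is a non-zero continuous linear form on $\mathcal B'$ which vanishes on the image of $U$. Consequently $U$ has a non-zero kernel. Changing basis, we obtain a non-zero entire function $f=\sum_{j\geq1}f_jt^j$ such that $u=h\Phi f$ is exact and
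\begin{equation}\label{decay}
v(f_j)\geq\tfrac32\sum_{N_0\leq l<j}w_{n_l}-O(1).
\end{equation}

By Proposition \ref{vanishing} and the monotonicity of $\delta$, the function $u$ has $\delta(r)\geq1$ for large $r$. Put $b=\lfloor z(u,r)/p\rfloor$. Then
\[z(f,r)=\delta(r)+b\geq b+1,\qquad(p-1)(b+1)\geq\iota(z(u,r))>z(h\Phi,r).\]
For $r=w_{n_j}$ we have $z(h\Phi,r)\geq(p-1)j$, and hence $z(f,r)\geq j+1$. So the Newton polygon of $f$ has infinitely many vertices, and its slope between $j$ and $j+1$ is at most $w_{n_j}$ for large $j$. This contradicts \eqref{decay}. \qed

\begin{Example}
Proposition \ref{vanishing} needs a hypothesis on the digits. Let $p$ be odd, let $Y^2=P(t)$ be a supersingular elliptic curve over $\FF_p$ with $P$ monic and cubic, and let $h=P^{(p-1)/2}$. The Hasse invariant vanishes, so $th$ is exact. If all digits of $y$ are $0$ or $p-1$, then $\Phi=\Pi^{p-1}$ with $\Pi$ entire, and $th\Pi^p\in V_0(0)$. Thus the operator has a kernel of slow growth for uncountably many $y$. Theorem \ref{thchar} gives $\RH(\chi,y)$ for all of them.
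\end{Example}

\subsection{Questions in closing}\label{questions}
The bound $p^2+p$ has a single purpose. It ensures that the exception in Lemma \ref{clean} can arise only at threshold $0$, where Lemma \ref{exception} controls it. If the exception arises at a negative threshold, we do not know how to exclude ties at the later levels.

\begin{Question}
Do Theorems \ref{thzeta} and \ref{thchar} remain true without the bound $p^2+p$?
\end{Question}

Over $\FF_q$ with $q\neq p$, the valuations of the coefficients of $\Phi$ are no longer given by a formula as simple as $v(c_n)=\sigma(n)$. Even the ordinary case then requires the combinatorics of \cite{SHE} or \cite{KMU}.

\begin{Question}
Can Proposition \ref{structure} and Lemma \ref{clean} be adapted to all finite constant fields?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AV} D. Abramovich \& J. F. Voloch. {\em Toward a proof of the Mordell--Lang conjecture in characteristic $p$.} Internat. Math. Res. Notices (1992), no. 5, 103--115.

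\bibitem{AND} G. Anderson. {\em An elementary approach to $L$-functions mod $p$.} J. Number Theory {\bf 80} (2000), 291--303.

\bibitem{BOE} G. B\"ockle. {\em The distribution of the zeros of the Goss zeta-function for $A=\FF_2[x,y]/(y^2+y+x^3+x+1)$.} Math. Z. {\bf 275} (2013), 835--861.

\bibitem{BP} G. B\"ockle \& R. Pink. {\em Cohomological Theory of Crystals over Function Fields.} EMS Tracts in Mathematics {\bf 9}, 2009.

\bibitem{DV} J. Diaz-Vargas. {\em Riemann hypothesis for $\FF_p[T]$.} J. Number Theory {\bf 59} (1996), 313--318.

\bibitem{GOS} D. Goss. {\em Basic Structures of Function Field Arithmetic.} Springer, Berlin, 1996.

\bibitem{GRH} D. Goss. {\em A Riemann hypothesis for characteristic $p$ $L$-functions.} J. Number Theory {\bf 82} (2000), 299--322.

\bibitem{GIM} D. Goss. {\em The impact of the infinite primes on the Riemann hypothesis for characteristic $p$ valued $L$-series.} In: Algebra, Arithmetic and Geometry with Applications, Springer, 2004, 357--380.

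\bibitem{KAT} N. Katz. {\em $p$-adic properties of modular schemes and modular forms.} Lecture Notes in Math. {\bf 350}, Springer, 1973, 69--190.

\bibitem{KMU} J. Kramer-Miller \& J. Upton. {\em Zeros of the Goss zeta function.} Preprint (2023). arXiv:2312.01264

\bibitem{NP} {\em Newton polygons and exceptional zeros of Pellarin $L$-series.} Preprint (2026). arXiv:2612.34748

\bibitem{PEL} F. Pellarin. {\em Values of certain $L$-series in positive characteristic.} Ann. of Math. (2) {\bf 176} (2012), 2055--2093.

\bibitem{PP} F. Pellarin \& R. B. Perkins. {\em On certain generating functions in positive characteristic.} Monatsh. Math. {\bf 180} (2016), 123--144.

\bibitem{QIU} Y. Qiu. {\em On the zero distribution of special values of Goss zeta functions.} Dissertation, Universit\"at Heidelberg.

\bibitem{SER} J.-P. Serre. {\em Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques.} Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

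\bibitem{SHE} J. Sheats. {\em The Riemann hypothesis for the Goss zeta function for $\FF_q[T]$.} J. Number Theory {\bf 71} (1998), 121--157.

\bibitem{WAN} D. Wan. {\em On the Riemann hypothesis for the characteristic $p$ zeta function.} J. Number Theory {\bf 58} (1996), 196--212.

\end{thebibliography}
\end{document}
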